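\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref,enumerate}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\slack}{slack}

\title{Doyle spirals on quasicrystalline and random triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Doyle conjecture, recently proved by Hua and Zhou, says that the locally univalent circle packings of the hexagonal triangulation form a two-parameter family of spirals. In this paper we study the same problem on triangulations that need not have any symmetry. For every stationary ergodic triangulation of the plane with finite second moments and a limit shape, we construct a two-parameter family of spirals. We prove that any other locally univalent packing is extremal, in the sense that its edges turn at the largest rate the combinatorics allows.

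Extremal packings do not exist if the graph metric is within bounded distance of a norm whose unit ball is a polygon other than a parallelogram. Hence the Doyle conjecture holds for triangulated Penrose tilings, and the hexagonal case is recovered. In contrast, it fails for the Poisson--Delaunay triangulation, which has a continuum of extremal packings.

\medskip
\noindent\textbf{Mathematics Subject Classification (2020):} 52C26, 52C23, 60D05, 35B53.
\end{abstract}

\section{Introduction}

Circle packings provide a discrete theory of analytic functions, which began with Thurston's conjecture on the approximation of Riemann maps and its proof by Rodin and Sullivan \cite{RS}; see \cite{Ste}. The counterparts of entire functions without critical points are the following packings.

\begin{defn}
Let $\T=(V,E,F)$ be a triangulation of the plane. A \textbf{circle packing} of $\T$ assigns to each vertex $v$ a circle of radius $r_v$, so that adjacent circles are externally tangent and the triangles formed by the centers are positively oriented. It is \textbf{locally univalent} if the angles of these triangles sum to $2\pi$ at every vertex, and \textbf{univalent} if all the open disks are disjoint.
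\end{defn}

From now on, ``packing'' means locally univalent circle packing, and similar packings are identified.

Univalent packings are well understood through the uniformization and rigidity theorems of He and Schramm \cite{Sch91,HS,He}. Much less is known about the space of all packings of a given triangulation. On the hexagonal triangulation, the radii $r_{m,n}=x^my^n$ define the Doyle spirals, and Doyle conjectured that there are no other packings \cite[Open Question 14.9]{Ste}. Early results are in \cite{CR,BDS,BH}. Schramm \cite{Sch97} showed that the analogous statement for orthogonal patterns on the square grid is false. Hua and Zhou proved the conjecture under a one-sided bound on ratios of radii \cite{HZ1}, and very recently in general.

\begin{thm}[Hua and Zhou \cite{HZ2,HZ3}]\label{HZ}
Every packing of the hexagonal triangulation is regular or a Doyle spiral.
\end{thm}

All three papers compare a packing with its translate by a lattice vector. Without a translation symmetry this comparison is unavailable, and there is no formula to suggest that spirals exist. We ask whether Doyle's picture belongs to the lattice or to the large-scale geometry of the plane. We work in the following class, where $d$ is the graph distance and $o$ is a fixed vertex.

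\begin{defn}
A random locally finite triangulation $\T$ of $\RR^2$ by Euclidean triangles is \textbf{homogeneous} if its law is invariant and ergodic under translations, and
\begin{enumerate}[(H1)]
\item $\mathbb{E}\sum_{v\in V\cap[0,1]^2}\big(\deg(v)^2+\sum_{v'\sim v}|v-v'|^2\big)<\infty$;
\item for some norm $\mu$, almost surely $d(o,v)=\mu(v)+o(|v|)$ as $v\to\infty$.
\end{enumerate}
The \textbf{limit shape} is $\Sh=\{\mu\le1\}$. We put
\[
\|x\|=\pi\mu(x),\qquad K=\{p\in\RR^2:\ p\cdot x\le\|x\|\ \text{for all }x\},
\]
and denote by $K^\circ$ the interior of $K$.
\end{defn}

A doubly periodic triangulation becomes homogeneous after a uniform random translation. Other examples appear below. A homogeneous triangulation has a unique univalent packing $\PP_0$ (Lemma \ref{univalent}), whose radii we denote by $r^0_v$.

Given a packing $\PP$, let $\psi_\PP(e)\in\RR$ be the angle through which the edge $e$ turns when its endpoints are replaced by the centers of their circles. The precise definition is \eqref{psi}. It is a discrete version of $\arg f'$. We identify each edge with its midpoint. By Lemma \ref{pivot}, every packing satisfies $|\psi_\PP(e)|\le(\pi+o(1))\,d(o,e)$.

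\begin{defn}
A packing $\PP$ has \textbf{winding vector} $p$ if $\psi_\PP(e)=p\cdot e+o(|e|)$. It is a \textbf{spiral} if it has a winding vector in $K^\circ$. It is \textbf{extremal} if
\[
\lim_{n\to\infty}\frac1n\max_{d(o,e)\le n}\psi_\PP(e)=\pi,\qquad
\lim_{n\to\infty}\frac1n\min_{d(o,e)\le n}\psi_\PP(e)=-\pi .
\]
\end{defn}

Our first result makes no stationarity or growth assumption on the packings.

\begin{thm}\label{main}
Let $\T$ be homogeneous. There is a deterministic continuous injection $A:K^\circ\to\RR^2$ with $A(0)=0$ such that almost surely the following statements hold.
\begin{enumerate}[(a)]
\item For every $p\in K^\circ$ there is exactly one packing $\PP_p$ with winding vector $p$. It depends continuously on $p$, and it is also the only packing whose radii satisfy
\begin{equation}\label{growth}
\log(r_v/r_v^0)=A(p)\cdot v+o(|v|).
\end{equation}
\item Every packing is either a spiral or extremal.
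\item If $\Sh$ is not a parallelogram, a packing that has the same angles as a spiral in one face is equal to that spiral.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Almost surely, every packing of a homogeneous triangulation with $\log(r_v/r^0_v)=o(|v|)$ is univalent, and every packing with bounded ratios of adjacent radii is a spiral.
\end{cor}

We say that the \textbf{Doyle conjecture holds for} $\T$ if all packings of $\T$ are spirals. The next two theorems show that this depends on $\T$.

\begin{thm}\label{quasi}
Let $\T$ be homogeneous. Assume that $\Sh$ is a polygon other than a parallelogram, and that for some constant $C$
\begin{equation}\label{rough}
|d(v,v')-\mu(v-v')|\le C\qquad\text{for all }v,v'\in V.
\end{equation}
Then almost surely the Doyle conjecture holds for $\T$. Moreover $A(K^\circ)=\RR^2$, so the packings of $\T$ correspond bijectively to their growth vectors in \eqref{growth}.
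\end{thm}

For the hexagonal triangulation $\Sh$ is a hexagon and the classical spirals realize all growth vectors, so we recover Theorem \ref{HZ}. Now take a rhombic Penrose tiling and cut each rhombus along both diagonals. The distance between two vertices of the tiling is the number of ribbons separating them. By de Bruijn's description \cite{dB}, \eqref{rough} holds with $\mu(x)=\frac25\sum_j|x\cdot\omega_j|$, where the $\omega_j$ are the fifth roots of unity. So $\Sh$ is a decagon, and we obtain the following.

\begin{cor}
The Doyle conjecture holds for almost every triangulated Penrose tiling.
\end{cor}

The Delaunay triangulation of a stationary Poisson process is also homogeneous. Condition (H1) is standard, and (H2) is the shape theorem of \cite{VAW} together with the positivity of the time constant \cite{Pim}. By isotropy, $K$ is a disk.

\begin{thm}\label{poisson}
Let $\T$ be the Poisson--Delaunay triangulation and let $p\in\partial K$. As $t\uparrow1$, the angles of $\PP_{tp}$ converge in probability to the angles of a packing with winding vector $p$. Consequently $\T$ almost surely has a continuum of extremal packings, and the Doyle conjecture fails for $\T$.
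\end{thm}

\begin{rem}
\begin{enumerate}[a.]
\item We do not classify the extremal packings of the Poisson--Delaunay triangulation, and we do not know whether $A$ is onto in that case. Univalent packings of random Delaunay triangulations were studied by Ivrii and Markovi\'c \cite{IM}.
\item Theorem \ref{main} is a Liouville theorem for a nonlinear equation in an inhomogeneous medium. Such theorems are known for uniformly elliptic equations under growth assumptions, with periodic coefficients \cite{MS} or with a finite range of dependence \cite{AFK}. The circle packing equation is not uniformly elliptic, and we assume only ergodicity.
\item Theorem \ref{poisson} requires ruling out certain bi-infinite geodesics. The recent theorem \cite{OAI} concerns independent nonatomic weights and does not apply, because our geodesics are far from unique.
\end{enumerate}
\end{rem}

The proof strategy is as follows. We construct stationary spirals by minimizing the mean of a convex function of the angles, a stationary version of the variational principles of \cite{CdV,BS}. To each packing we attach a planar map $\Phi_\PP$, a discrete $\log f'$. The difference of two such maps preserves orientation, as in the rectangle tilings of \cite{BSST}. For a fixed packing and a dense set of spirals, the difference has finite degree. This forces every blow-down of the packing to be linear or extremal. Uniqueness then follows by computing winding numbers along loops of spirals, so no quantitative homogenization is needed. Parallelograms enter as the only norms whose unit circle has length $8$.

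On the hexagonal lattice, the function $\psi_\PP$ and an averaging over level paths are used in \cite{HZ2,HZ3}. Degree arguments along families of solutions appear in \cite{ACFJS} for nonlinear Beltrami equations. Our tight paths are analogues of the lines of divergence of minimal graphs \cite{JS}. The proof of Theorem \ref{poisson} uses averaged Busemann functions as in \cite{DH} and a local modification in the spirit of \cite{LN}.

The paper is organized as follows. Section \ref{prelim} collects the basic tools. Section \ref{stationary} constructs stationary spirals, and Section \ref{blowdown} describes the blow-downs of an arbitrary packing. The three theorems are proved in Sections \ref{pfmain}--\ref{pfpoisson}.

\section{Preliminaries}\label{prelim}

Throughout, $\T$ is homogeneous, and statements about $\T$ hold almost surely. We write $B(x,\rho)$ for a Euclidean disk, $B_R=B(0,R)$, and $J$ for the rotation by $\pi/2$, so that $\det(a,b)=Ja\cdot b$. The letters $C$ and $\kappa$ denote positive constants that may change. The \textbf{rescaling} of a function $g$ is $g^{[R]}(x)=g(Rx)/R$.

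\subsection{Angle structures and pivot paths}

We identify each face with its barycenter. A \textbf{corner} is a pair $c=(v_c,f_c)$ of a vertex and an incident face. Let $c^-$ and $c^+$ be the edges of $f_c$ at $v_c$ in counterclockwise order, let $\alpha_c$ be the Euclidean angle between them, and put $b_c=f_c-v_c$. For a function $g$ on $V\cup F$ put $\Delta g(c)=g(f_c)-g(v_c)$.

An \textbf{angle structure} is a function $\theta\ge0$ on corners whose sum is $\pi$ in each face and $2\pi$ at each vertex. For example, $\alpha$ is one. The two sum conditions say exactly that there is a function $\psi_\theta$ on $E$, unique up to a constant, with
\begin{equation}\label{psi}
\psi_\theta(c^+)-\psi_\theta(c^-)=\theta_c-\alpha_c .
\end{equation}
For two angle structures and finitely supported $g$ we have
\begin{equation}\label{parts}
\sum_c\Delta g(c)\,(\theta_c-\theta'_c)=0 .
\end{equation}

The angles of a packing $\PP$ form a positive angle structure $\theta$, and we set $\psi_\PP=\psi_\theta$. Let $u(v)=\log r_v$, and let $u(f)$ be the logarithm of the inradius of the triangle of centers of $f$. Then
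\begin{equation}\label{tan}
\Delta u(c)=\log\tan(\theta_c/2).
\end{equation}
Conversely, suppose a positive angle structure satisfies \eqref{tan} for some $u$. Then it consists of the angles of the triangles with sides $e^{u(v)}+e^{u(v')}$, and developing these triangles into the plane gives a packing.

A \textbf{pivot path} from $e_0$ to $e_k$ is a sequence of corners $c_1,\dots,c_k$ with $c_i^+=e_{i-1}$ and $c_i^-=e_i$. At each step an edge turns clockwise about one of its endpoints, the pivot. The \textbf{cost} of the path is $\sum\alpha_{c_i}$ and its \textbf{slack} is $\sum\theta_{c_i}$. By \eqref{psi},
\begin{equation}\label{cs}
\psi_\theta(e_k)-\psi_\theta(e_0)=\cost-\slack .
\end{equation}
A path of zero slack is \textbf{tight}. By \eqref{cs}, a tight path never returns to an edge. The cost is congruent to $\arg e_0-\arg e_k$ modulo $\pi$, where $\arg e$ is the direction of the segment $e$. So the least cost $\delta(e,e')$ of a path from $e$ to $e'$ is attained.

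\subsection{Large-scale geometry}

A function $a$ on corners is \textbf{stationary} if it depends measurably and translation equivariantly on $\T$. We put $\av a=\mathbb{E}\sum_{v_c\in[0,1]^2}a_c$. By mass transport, $v_c$ may be replaced here by $f_c$ or $c^\pm$. By (H1), $\av{1+|b|^2}<\infty$. If $\av{|a|}<\infty$, the ergodic theorem gives, for all $\eta\in C_c(\RR^2)$,
\begin{equation}\label{erg}
R^{-2}\sum_c\eta(v_c/R)\,a_c\longrightarrow\av a\int\eta\qquad(R\to\infty).
\end{equation}

Fix $\varepsilon>0$. For large $M$, the vertices $v$ such that $|d(v,v')-\mu(v-v')|\le M+\varepsilon|v-v'|$ for all $v'$ have positive density. By \eqref{erg} they are $o(R)$-dense in $B_R$. Hence
\begin{equation}\label{shape}
\pi d(v,v')=\|v-v'\|+o(R)\qquad\text{uniformly for }v,v'\in B_R.
\end{equation}
In particular, the faces meeting $B_R$ have diameter $o(R)$.

\begin{lem}\label{pivot}
We have $\delta(e,e')=\|e'-e\|+o(R)$ uniformly for $e,e'\in B_R$.
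\end{lem}

\begin{proof}
The successive pivots of a pivot path form a walk in $\T$. If no corner is repeated, the path can be drawn as a simple arc just to the left of this walk. At a pivot where the angle $a$ is swept, the arc turns by $\pi-a$. By the Umlaufsatz, a simple arc that crosses a strip and stays inside it has total turning at most $\pi$ in absolute value. So a portion of the path that crosses a strip and has $k$ pivots costs $\pi k+O(1)$.

Choose $p\in K$ with $p\cdot(e'-e)=\|e'-e\|$, and consider the strip $p\cdot e\le p\cdot x\le p\cdot e'$, narrowed by $o(R)$. A cheapest path from $e$ to $e'$ crosses it. If the path stays in a fixed multiple of $B_R$, its cost is at least $\|e'-e\|-o(R)$ by \eqref{shape}. If it leaves a large multiple of $B_R$, apply this bound to an initial portion.

Conversely, take a graph geodesic from an endpoint of $e$ to an endpoint of $e'$. By \eqref{shape}, a portion crossing the strip contains all but $o(R)$ of its edges. Each remaining pivot costs at most $2\pi$. So the pivot path along its left side costs $\|e'-e\|+o(R)$.
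\end{proof}

Let $R_n\to\infty$ and let $\theta_n$ be any angle structures. By \eqref{cs} and Lemma \ref{pivot}, a subsequence of $\psi_{\theta_n}^{[R_n]}$, normalized at the origin, converges locally uniformly to a function $\Psi$ with
\[
\Psi(0)=0,\qquad|\Psi(x)-\Psi(y)|\le\|x-y\|.
\]
We call such a limit a \textbf{blow-down}. The next statement is a discrete div--curl lemma.

\begin{lem}\label{dc}
Let $\theta_n,\theta_n'$ be angle structures with $(\psi_{\theta_n}-\psi_{\theta'_n})^{[R_n]}\to\Psi$. Let $\eta\in C_c^\infty(\RR^2)$, and write $\Sigma_n[a]=R_n^{-2}\sum_c\eta(v_c/R_n)\,a_c\,(\theta_n-\theta'_n)_c$.
\begin{enumerate}[(a)]
\item $\Sigma_n[Jb]\to\int\eta\nabla\Psi$.
\item If $|g_n|\le MR_n$, then $\limsup|\Sigma_n[\Delta g_n]|\le C_\eta M$.
\item If $g_n^{[R_n]}$ converges uniformly near the support of $\eta$ to a Lipschitz function $W$, then $\Sigma_n[\Delta g_n]\to\int\eta\det(\nabla W,\nabla\Psi)$.
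\end{enumerate}
\end{lem}

\begin{proof}
The segments $[v_c,f_c]$ cut the plane into quadrilaterals, one around each edge. Extend $\psi_{\theta_n}-\psi_{\theta_n'}$ to be constant on these. Its distributional gradient gives mass $(\theta_n-\theta_n')_cJb_c$ to $[v_c,f_c]$. After rescaling, these measures have locally bounded variation by \eqref{erg}. This proves (a).

Apply \eqref{parts} to $\eta(\cdot/R_n)g_n$ and use Taylor's formula. Since $\av{|b|^2}<\infty$,
\[
\Sigma_n[\Delta g_n]=-R_n^{-2}\sum_c\frac{g_n(f_c)}{R_n}\,\nabla\eta(v_c/R_n)\cdot b_c\,(\theta_n-\theta_n')_c+O(1/R_n).
\]
This gives (b). Under the assumption of (c), the right side tends by (a) to $-\int W\det(\nabla\eta,\nabla\Psi)=\int\eta\det(\nabla W,\nabla\Psi)$.
\end{proof}

If $\theta$ is stationary, or more generally if the pair $(\T,\theta)$ has a translation invariant ergodic law, we define its \textbf{slope} by $p(\theta)=\av{(\theta-\alpha)Jb}$. By \eqref{erg} and Lemma \ref{dc}(a),
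\begin{equation}\label{lln}
\psi_\theta(e)=p(\theta)\cdot e+o(|e|),\qquad\text{and so}\quad p(\theta)\in K.
\end{equation}

\begin{lem}\label{slopes}
Every $p\in K$ is the slope of a stationary angle structure.
\end{lem}

\begin{proof}
By convexity we may assume $p\in\partial K$. Fix $z\in\RR^2$ and $n\ge1$. For edges $e'$ with $n\le|e'-z|\le2n$, let $\beta(e')$ be the largest number that is at most $p\cdot(e'-z)$ and congruent to $-\arg e'$ modulo $\pi$. Put
\begin{equation}\label{buse}
\psi^{n,z}(e)=\max_{e'}\big(\beta(e')-\delta(e,e')\big).
\end{equation}
Through \eqref{psi} this defines an angle structure $\theta^{n,z}$ with values in $\{0,\pi\}$. (If the annulus contains no edge, an event of vanishing probability, take $\alpha$.) By Lemma \ref{pivot}, $\psi^{n,0}(e)=p\cdot e+o(n)$ on $B_n$.

Let $z$ be uniform in $B_{n/2}$ and independent of $\T$. Along a subsequence, the pairs $(\T,\theta^{n,z})$ converge to a pair $(\T,\vartheta)$, when tested against bounded functions that are measurable in $\T$ and continuous in the angles. The limit law is translation invariant because of the averaging over $z$. Translating by $-z$ and using Lemma \ref{dc}(a), with uniform integrability from the $L^1$ ergodic theorem, we find $\av{(\vartheta-\alpha)Jb}=p$. So $\mathbb{E}[\vartheta\mid\T]$ has slope $p$.
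\end{proof}

\begin{lem}\label{univalent}
There is a unique univalent packing $\PP_0$. Its angle structure $\theta^0$ is stationary and has slope $0$, and its function $u^0$ in \eqref{tan} satisfies $\av{|\Delta u^0|}<\infty$.
\end{lem}

\begin{proof}
Graph balls of radius $n$ have $O(n^2)$ vertices, so the vertex extremal length from $o$ to infinity is infinite. By \cite{HS}, there is a univalent packing whose carrier is the plane. By \cite{Sch91,He} it is the only univalent packing, so $\theta^0$ is stationary. The Ring Lemma \cite{RS}, whose constant is exponential in the degree \cite{Han}, gives $|\Delta u^0(c)|\le C\sum_{v\in f_c}\deg v$. The mean of this is finite by (H1).

Let $h$ be the piecewise affine homeomorphism that sends vertices to centers. For $x\ne y$, let $\Theta(x,y)=\Theta(y,x)$ be a continuous branch of $\arg\frac{h(y)-h(x)}{y-x}$. Up to a constant, $\Theta(v,v')=\psi_{\PP_0}(e)$ for each edge $e=vv'$. The increment of $\Theta(o,\cdot)$ along an edge $e\not\ni o$ is at most the sum of the angles under which $e$ is seen from $o$ and $h(e)$ is seen from $h(o)$. For given $e$ and $\varepsilon>0$, this sum exceeds $\varepsilon$ for only finitely many choices of $o$. By \eqref{erg}, for fixed $o$ the increments therefore tend to zero in density. They are bounded, so as in Lemma \ref{dc}(a) we get $\Theta(o,v)=o(|v|)$.

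Let $o_x$ be the vertex nearest to $x$, and choose an edge $e_x$ at $o_x$ equivariantly. We have shown that $\Theta(o_0,o_x)-\psi_{\PP_0}(e_0)=o(|x|)$. By stationarity, $\Theta(o_x,o_0)-\psi_{\PP_0}(e_x)=o(|x|)$ in probability. Subtracting and using \eqref{lln} gives $p(\theta^0)=0$.
\end{proof}

\subsection{The discrete logarithmic derivative}

For a packing $\PP$ put $w=u-u^0$. We combine $w$ and $\psi=\psi_\PP$ into a continuous map of the plane.

The quadrilaterals $Q_c$ with vertices $v_c,c^-,f_c,c^+$ tile the plane. Each side joins some $a\in V\cup F$ to some $e\in E$. Call its midpoint a \textbf{flag}, and give this flag the value $(w(a),\psi(e))$. The four flags of $Q_c$ span a parallelogram, which we map affinely onto the rectangle spanned by their values. What remains of the plane consists of one polygonal \textbf{cell} around each point of $V\cup E\cup F$. Give the center of a cell the mean of the values at its flags, and extend affinely to the triangles of the cell. One coordinate is then constant on each cell. We denote the resulting map by
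\[
\Phi_\PP=(w,\psi):\RR^2\to\RR^2,\qquad\text{normalized by }\Phi_\PP(0)=0.
\]

Let $\PP\ne\PP'$ and $G=\Phi_\PP-\Phi_{\PP'}$. By \eqref{tan},
\begin{equation}\label{mono}
\Delta(w-w')(c)\,(\theta_c-\theta_c')\ge(\theta_c-\theta_c')^2,
\end{equation}
and the two factors on the left vanish together. So $G$ either is constant on the parallelogram of $c$, in which case we call $c$ \textbf{degenerate}, or maps it onto a rectangle preserving orientation. Degrees of $G$ therefore count the preimages of generic points.

\begin{lem}\label{degree}
If $D$ is bounded and open and $z\in G(D)\setminus G(\partial D)$, then $\deg(G,D,z)\ge1$.
\end{lem}

\begin{proof}
Let $X$ be a component of $G^{-1}(z)$ in $D$. It is compact. If $X$ meets a nondegenerate parallelogram, then $G(D)$ contains open sets arbitrarily close to $z$, and we are done. Suppose it does not. By the mean value rule at the centers, $X$ cannot lie in the interior of a cell. So it meets, and then contains, a degenerate parallelogram. It then contains the four parallelograms that share a flag with this one, and by induction all parallelograms. This contradicts compactness.
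\end{proof}

Call $G$ \textbf{simple} if its rectangles have disjoint interiors. This holds if there are domains exhausting the plane on whose boundaries $G$ has winding number $1$ and $\min|G|\to\infty$.

\begin{lem}\label{simple}
If $G$ is simple, then no face has two degenerate corners, and $G\ne0$ outside a disk $D_0$ that depends only on $\T$.
\end{lem}

\begin{proof}
Let $X$ be the union of the $Q_c$ over the degenerate corners with a given image $z$. Each boundary side of $X$ belongs to a nondegenerate corner whose rectangle has a vertex at $z$, and different sides give different corners. So $\partial X$ has at most four sides. Two vertices share at most one edge, and so do two faces. Hence the only cycles of at most four sides are the $\partial Q_c$. Now $X$ is not the plane, since $\PP\ne\PP'$. Nor is it the complement of one $Q_c$, since $c$ would then be degenerate with image $z$. So $X$ is empty or a single $Q_c$. Two corners of a face share a flag, so the first assertion follows.

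It also follows that each flag in $G^{-1}(0)$ belongs to a nondegenerate corner, so there are at most four such flags. A path in $G^{-1}(0)$ can pass between cells only at a flag or across the one degenerate parallelogram. So each component of $G^{-1}(0)$ meets at most eight cells. By Lemma \ref{degree} each component contributes at least $1$ to the degree. Hence the component of the origin is the only one.
\end{proof}

\subsection{Level curves}

Suppose $t$ is not a value of $w$ on $V\cup E\cup F$. Then $\{w=t\}$ is a union of disjoint polygonal curves, which we orient with the larger values on the right. Such a curve crosses the parallelogram of $c$ when $t$ lies between $w(v_c)$ and $w(f_c)$.
\begin{itemize}
\item If $\Delta w(c)<0$, the curve goes from $c^+$ to $c^-$. This is a pivot step of cost $\alpha_c$ and slack $\theta_c$.
\item If $\Delta w(c)>0$, it goes from $c^-$ to $c^+$. We replace this crossing by the steps through the other two corners of $f_c$, which have total cost $\pi-\alpha_c$ and slack $\pi-\theta_c$.
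\end{itemize}
In this way level curves become pivot paths. At each crossing $\psi_\PP-\psi_{\PP_0}$ strictly increases. So no level curve is closed, and each tends to infinity in both directions.

By \eqref{tan} and the inequality $2se^{-s}\le1$, the slack of a crossing times $|\Delta w(c)|$ is at most $1+\pi|\Delta u^0(c)|$. Hence, for a bounded set $X$ and every packing,
\begin{equation}\label{slack0}
\int_\RR\slack(\{w=t\}\cap X)\,dt\le\sum_{Q_c\cap X\ne\emptyset}\big(1+\pi|\Delta u^0(c)|\big).
\end{equation}
Now consider any sequence of packings, and let $(w_n,\psi_n)$ be their maps rescaled by $R_n\to\infty$. Divide costs and slacks by $R_n$ as well. By Lemma \ref{pivot}, a level arc from $x$ to $y$ has cost at least $\|y-x\|-o(1)$, locally uniformly. Moreover
\begin{align}
\limsup_n\int_\RR\slack(\{w_n=t\}\cap B(x,\rho))\,dt&\le C\rho^2,\label{slack}\\
\limsup_n\int_{-M}^M\cost(\{w_n=t\}\cap B_a)\,dt&<\infty .\label{cost}
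\end{align}
The first bound follows from \eqref{slack0} and \eqref{erg}. For the second, let $g$ be $w$ truncated at $\pm MR_n$. Before rescaling, the integral over these levels of cost minus slack at the corner $c$ is $\Delta g(c)(\theta_c-\alpha_c)$. So \eqref{cost} follows from Lemma \ref{dc}(b) and \eqref{slack}.

\begin{lem}\label{lip}
If $\psi_n\to p\cdot x$ with $p\in K^\circ$, then a subsequence of $w_n$ converges locally uniformly to a Lipschitz function.
\end{lem}

\begin{proof}
We have $\|z\|-p\cdot z\ge\kappa|z|$. Almost every value of $w_n$ on $B(x,\rho)$ has a level arc from this disk to $\partial B(x,2\rho)$. By \eqref{cs}, its slack is at least $\kappa\rho-o(1)$. So \eqref{slack} gives $\limsup\osc_{B(x,\rho)}w_n\le C\rho$ for all $x$ and $\rho$.
\end{proof}

\begin{lem}\label{tight}
Let $\theta$ be a pointwise limit of angle structures of packings. Either $\theta$ belongs to a packing, or it has a bi-infinite tight path.
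\end{lem}

\begin{proof}
If $\theta>0$, then \eqref{tan} passes to the limit. If $\theta_c=0$, then $\Delta w(c)\to-\infty$ along the sequence. By \eqref{slack0}, for each $R$ there are level curves through $c$ whose slack in $B_R$ tends to zero. So $c$ lies on a tight path with both ends outside $B_R$. Let $R\to\infty$.
\end{proof}

\section{Stationary spirals}\label{stationary}

Let $s(\theta)=\int_{\pi/2}^\theta\log\tan(t/2)\,dt$. This function is continuous on $[0,\pi]$, and $s''\ge1$. The stationary angle structures form a closed bounded convex set in the Hilbert space with norm $\av{a^2}^{1/2}$. On this set the slope is a continuous affine map, and
\[
I(\theta)=\av{s(\theta)-\theta\,\Delta u^0}
\]
is continuous and uniformly convex. By Lemma \ref{slopes} and weak compactness, for each $p\in K$ there is a unique minimizer $\theta^p$ of $I$ with slope $p$. For $p=0$ this agrees with Lemma \ref{univalent}. The function $\sigma(p)=I(\theta^p)$ is convex and lower semicontinuous on $K$.

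\begin{lem}\label{var}
Let $p\in K$ and $\zeta\in\RR^2$, and let $\theta'$ be stationary with slope $p'$. Assume that $p'=p$ or that $\zeta$ is a subgradient of $\sigma$ at $p$. Then $\theta'$ vanishes wherever $\theta^p$ does, and
\begin{equation}\label{vi}
\big\langle(s'(\theta^p)-\Delta u^0)(\theta'-\theta^p)\big\rangle\ge\zeta\cdot(p'-p),
\end{equation}
with an integrable integrand. Moreover, whenever $\theta^p>0$ everywhere, it belongs to a packing. This is the case if $\sigma$ has a subgradient at $p$, and in particular if $p\in K^\circ$.
\end{lem}

\begin{proof}
We have $I(\theta^p+t(\theta'-\theta^p))-I(\theta^p)\ge t\zeta\cdot(p'-p)$. The difference quotients of $s$ are bounded above and decrease as $t\downarrow0$. Monotone convergence gives \eqref{vi} and integrability. The integrand would be $-\infty$ where $\theta^p=0<\theta'$, so this does not occur. If there is a subgradient, the choice $\theta'=\alpha$ shows that $\theta^p>0$.

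Suppose $\theta^p>0$. Let $k$ be a bounded stationary function on $E$, supported on edges whose four adjacent angles are at least $\varepsilon$. For small $|t|$, the function $\psi_{\theta^p}+tk$ defines an angle structure of slope $p$. Differentiating $I$ at $t=0$ and using mass transport, we get
\[
\sum_{c^+=e}s'(\theta_c^p)=\sum_{c^-=e}s'(\theta_c^p)\qquad\text{for every edge }e .
\]
This is the condition for \eqref{tan} to have a solution $u$.
\end{proof}

For $p\in K^\circ$ we denote this packing by $\PP_p$, and its map by $\Phi_p=(w^p,\psi^p)$. So far it is defined only outside a null set depending on $p$.

\begin{prop}\label{A}
The function $\sigma$ is $C^1$ on $K^\circ$. Put $A=J^{-1}\nabla\sigma$ and $L_px=(A(p)\cdot x,\;p\cdot x)$. For each $p\in K^\circ$, almost surely $\Phi_p^{[R]}\to L_p$ locally uniformly. For $p,q\in K^\circ$,
\begin{equation}\label{coer}
\det(L_p-L_q)=\det(A(p)-A(q),\,p-q)\ge\av{|\theta^p-\theta^q|^2}\ge\kappa|p-q|^2 .
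\end{equation}
\end{prop}

\begin{proof}
Let $W$ be a limit of rescalings of $w^p$, as given by Lemma \ref{lip}. Let $\zeta$ be a subgradient of $\sigma$ at $p$. By Lemma \ref{dc}(c), \eqref{erg} and \eqref{vi}, for $q$ in any fixed countable dense subset of $K^\circ$,
\[
\det(\nabla W,q-p)=\av{\Delta w^p\,(\theta^q-\theta^p)}\ge\zeta\cdot(q-p)\quad\text{a.e.}
\]
Hence $J\nabla W=\zeta$. So the subgradient is unique, $\sigma$ is $C^1$, and $W=A(p)\cdot x$. Add the displayed identity to the one with $p$ and $q$ exchanged, and use \eqref{mono}. This gives the first inequality in \eqref{coer}. The second is the Cauchy--Schwarz inequality applied to the definition of the slope.
\end{proof}

Thus $A$ is a continuous injection, and $A(0)=0$ because $w^0=0$. From now on we assume that $\Phi_q^{[R]}\to L_q$ for all dyadic points $q\in K^\circ$.

Suppose that the rescaled maps of some packings converge uniformly on an open set to a Lipschitz map $(W,\Psi)$. By \eqref{mono} and Lemma \ref{dc}(c) for dyadic $q$, and then by continuity, at almost every point of this set
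\begin{equation}\label{minty}
\det(\nabla W-A(q),\nabla\Psi-q)\ge0\qquad\text{for all }q\in K^\circ .
\end{equation}
We use Minty's argument. If $\nabla\Psi=p\in K^\circ$ at such a point, letting $q\to p$ from all directions gives $\nabla W=A(p)$. Since $A$ is an open map, the converse follows in the same way:
\begin{equation}\label{iff}
\nabla\Psi=p\iff\nabla W=A(p)\qquad(p\in K^\circ).
\end{equation}
Together with Lemma \ref{lip}, this shows that for any sequence of packings
\begin{equation}\label{follow}
\psi_n\to p\cdot x,\quad p\in K^\circ\qquad\Longrightarrow\qquad(w_n,\psi_n)\to L_p .
\end{equation}

\section{Blow-downs of an arbitrary packing}\label{blowdown}

Let $\Sigma=\{\|x\|=1\}$. The following dichotomy is the main step of the paper.

\begin{prop}\label{dich}
Let $\PP$ be any packing, $R_n\to\infty$, and $\Phi_n=(w_n,\psi_n)=\Phi_\PP^{[R_n]}$. Along a subsequence, $\psi_n\to\Psi$ and one of the following holds.
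\begin{enumerate}[(i)]
\item $\Phi_n\to L_p$ locally uniformly for some $p\in K^\circ$.
\item $\Psi$ takes both values $\pm1$ on $\Sigma$. For every $q\in K^\circ$, the maps $\Phi_n-L_q$ are bounded away from zero on $\Sigma$ for large $n$. If $\Sh$ is not a parallelogram, their winding number along $\Sigma$ is at most $1$.
\end{enumerate}
\end{prop}

Pass to a subsequence along which $\psi_n\to\Psi$ and the graphs of $w_n$ converge, in the sense of Kuratowski, to a closed set $\Gamma\subset\RR^2\times\RR$. For $q\in K^\circ$ put
\[
Z_q=\{x\ne0:\ \Psi(x)=q\cdot x,\ \ (x,A(q)\cdot x)\in\Gamma\}.
\]
The set of pairs $(x,q)$ with $x\in Z_q$ is closed in $(\RR^2\setminus\{0\})\times K^\circ$. On a compact subset of $\RR^2\setminus\{0\}$ that misses $Z_q$, the maps $\Phi_n-L_q$ are eventually bounded away from zero.

\begin{lem}\label{null}
For compact $X\subset\RR^2\setminus\{0\}$, the set $\{q:Z_q\cap X\ne\emptyset\}$ has empty interior.
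\end{lem}

\begin{proof}
Fix $a>0$ and a compact $K'\subset K^\circ$. Let $\mathcal N$ be the closed set of $q\in K'$ such that $Z_q$ meets every curve $\{|x|_\infty=\rho\}$ with $a\le\rho\le2a$. We first show that $\mathcal N$ has measure zero.

Choose $M$ larger than $|A(q)\cdot x|$ on $K'\times B_{4a}$. Divide $\{a\le|x|_\infty\le2a\}$ into squares $S$ of side $h=a/N$. Let $\omega(S)$ be the diameter of $\{t\in[-M,M]:(x,t)\in\Gamma\text{ for some }x\in S\}$, or zero if this set is empty. On the doubled square $2S$, the function $w_n$ takes an interval of values in $[-M,M]$ of length at least $\omega(S)-o(1)$. Almost every one of these values has a level arc of cost at least $\kappa h$ in $3S$. By \eqref{cost}, $\sum_S\omega(S)\le C/h$. So one of the $N$ concentric rings of squares has $\sum\omega(S)\le C$.

Let $x_S$ be the center of $S$. If $Z_q$ meets $S$, then $q\cdot x_S$ lies in a fixed interval of length $Ch$, and $A(q)\cdot x_S$ lies in a fixed interval of length $\omega(S)+Ch$. On a line $q\cdot x_S=\text{const}$, \eqref{coer} gives $|(A(q)-A(q'))\cdot x_S|\ge\kappa|q-q'|$. So these $q$ form a set of area at most $Ch(\omega(S)+h)$. Summing over the ring gives $|\mathcal N|\le Ch$, and hence $|\mathcal N|=0$.

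Apply this with a small $a$ and with a large $a$. For a dense set of dyadic $q$, we obtain open squares $D_1\subset D_2$ centered at $0$ whose boundaries miss $Z_q$, with $X\subset D_2\setminus\overline{D_1}$. Let $G=\Phi_\PP-\Phi_q$. For some $\varepsilon>0$ and all large $n$, we have $|G|\ge\varepsilon R_n$ on $R_n\partial D_1\cup R_n\partial D_2$.

Put $d_i(n)=\deg(G,R_nD_i,0)$, and let $g$ be $w-w^q$ truncated at $\pm\varepsilon R_n$. Comparing areas,
\[
d_2(n)\,\pi(\varepsilon R_n)^2\le\sum_{Q_c\cap R_nD_2\ne\emptyset}\Delta g(c)\,(\theta_c-\theta^q_c).
\]
All terms of this form are nonnegative, so Lemma \ref{dc}(b) shows that $d_2(n)$ is bounded. The degree increases with the domain, so $d_1(n)\le d_2(n)\le d_1(m)$ when $m$ is large compared with $n$. Hence $d_1(n)=d_2(n)$ for large $n$. By Lemma \ref{degree}, $|G|\ge\varepsilon R_n$ on all of $R_n(D_2\setminus D_1)$. Thus $Z_q\cap X=\emptyset$.
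\end{proof}

Winding numbers are stable under small changes of $q$. So Lemma \ref{null} has the following consequence.
\begin{enumerate}
\item[($*$)] Let $D\not\ni0$ be a closed disk, $q\in K^\circ$ and $\varepsilon>0$. For only finitely many $n$ is there a loop in $D$ along which $\Phi_n-L_q$ has modulus at least $\varepsilon$ and nonzero winding number.
\end{enumerate}
By \eqref{coer}, the map $(x,q)\mapsto(x,L_qx)$ is injective for $x\ne0$. By invariance of domain it has an open image and a continuous inverse, which we write as $q=Q(x,L_qx)$.

\begin{lem}\label{nojump}
If $y\in Z_p$, then $w_n$ converges uniformly near $y$ to a Lipschitz function.
\end{lem}

\begin{proof}
Choose a closed disk $D\not\ni0$ centered at $y$ and an open interval $U\ni A(p)\cdot y$ such that $Q(x,(t,\Psi(x)))$ is defined and lies in a compact set $K'\subset K^\circ$ for $x\in D$ and $t\in U$. Take $\Lambda$ and $\kappa$ such that for all $q\in K'$ the function $\Psi_q(z)=\Psi(z)-q\cdot z$ is $\Lambda$-Lipschitz, $|A(q)|\le\Lambda$, and $\|z\|-q\cdot z\ge\kappa|z|$. Fix $\lambda$ with $\kappa(\lambda-1)\ge3\Lambda+2$. We claim that for a large constant $C_1$, whenever $B(x,\lambda\rho)\subset D$,
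\begin{equation}\label{claim}
\limsup_n|w_n(B(x,\rho))\cap U|\le C_1\rho .
\end{equation}

Suppose this fails, and take a large $n$ for which the length exceeds $C_1\rho$. For almost every $t$ in this interval, choose a level arc $\gamma_t$ that passes through $B(x,\rho)$ and crosses $B(x,\lambda\rho)$, from a boundary point $a_t$ to a boundary point $b_t$. By \eqref{slack}, its slack is at most $\rho$ except for a set of $t$ of measure at most $C\lambda^2\rho$. If $C_1$ is large, the pigeonhole principle gives two nonexceptional levels with
\[
t'-t\ge4\Lambda\lambda\rho,\qquad|a_t-a_{t'}|\le\rho,\qquad|b_t-b_{t'}|\le\rho .
\]
Put $q=Q\big(x,(\frac{t+t'}2,\Psi(x))\big)$. Then $w_n(z)-A(q)\cdot z$ is at most $-\Lambda\lambda\rho$ on $\gamma_t$ and at least $\Lambda\lambda\rho$ on $\gamma_{t'}$.

On $B(x,\rho)$ we have $|\Psi_q|\le\Lambda\rho$. By \eqref{cs}, $\Psi_q$ increases by at least $\kappa(\lambda-1)\rho-\rho-o(1)$ along $\gamma_t$ from $a_t$ to this disk, and again from the disk to $b_t$. Hence $\Psi_q\le-\Lambda\rho$ on the segment $[a_t,a_{t'}]$, and $\Psi_q\ge\Lambda\rho$ on $[b_t,b_{t'}]$.

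The two arcs and the two segments thus form a loop on which $\Phi_n-L_q$ has winding number $\pm1$ and modulus at least $\Lambda\rho/2$. Along a subsequence the points $q$ converge in $K'$, and this contradicts ($*$).

So \eqref{claim} holds. The interval $w_n(B(y,\rho))$ contains points tending to $A(p)\cdot y$. For small $\rho$ and large $n$, it therefore lies in $U$. Then \eqref{claim} bounds the oscillation of $w_n$ on all small disks near $y$. Subsequential limits exist and are Lipschitz, and they all have the graph $\Gamma$.
\end{proof}

\begin{lem}\label{open}
Each set $Z_p$ is open.
\end{lem}

\begin{proof}
Let $y\in Z_p$. Near $y$, the maps $\Phi_n$ converge to a Lipschitz map $\Phi=(W,\Psi)$. The function $q(x)=Q(x,\Phi(x))$ is defined and continuous near $y$, with $q(y)=p$. We must show that it is constant.

Let $x$ be a point of differentiability of $\Phi$ at which \eqref{minty} holds. Put $q=q(x)$ and $z=\nabla\Psi(x)-q$. The map $\Phi-L_q$ vanishes at $x$. By ($*$), its Jacobian $\det(\nabla W-A(q),z)$ vanishes there too. Apply \eqref{minty} at $q+tz$ for small $t>0$. With \eqref{coer} this gives
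\[
0\le\det(\nabla W-A(q+tz),z)=-\det(A(q+tz)-A(q),z)\le-\kappa t|z|^2 .
\]
So $z=0$, and $D\Phi(x)=L_{q(x)}$ by \eqref{iff}. The right side is continuous, so $\Phi$ is $C^1$ near $y$.

Let $x,x'$ lie in a disk of radius $\rho$ near $y$, and let $\omega_1,\omega_2$ be the oscillations of $A\circ q$ and $q$ on this disk. We have
\[
(L_{q(x')}-L_{q(x)})x'=\Phi(x')-\Phi(x)-D\Phi(x)(x'-x).
\]
The two coordinates of the right side are bounded by $2\rho\omega_1$ and $2\rho\omega_2$. Computing the determinant in \eqref{coer} in the basis $x',Jx'$, we obtain $\kappa|q(x')-q(x)|^2\le C\rho\,\omega_1\omega_2$. Hence $\omega_2\le C\rho\,\omega_1=o(\rho)$. So $q(\cdot)$ has derivative zero everywhere near $y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dich}]
If some $Z_p$ is nonempty, it is open and closed in $\RR^2\setminus\{0\}$. Then $\Psi=p\cdot x$, and (i) holds by \eqref{follow}.

Assume that all $Z_q$ are empty. Fix $q\in K^\circ$. For large $n$, the map $\Phi_n-L_q$ is bounded away from zero on $\Sigma$ and has the same winding number as
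\[
H_n(x)=\big(w_n(x)-A(q)\cdot x,\ \Psi(x)-q\cdot x\big).
\]
Let $X$ be a compact connected subset of $\Sigma'=\{x\in\Sigma:|\Psi(x)|<1\}$. For $t<1$ close to $1$, the set $\{(x,q')\in X\times tK:q'\cdot x=\Psi(x)\}$ is compact and has nonempty convex fibers over $X$, so it is connected. For large $n$, the function $w_n(x)-A(q')\cdot x$ has no zero on it, because a limit of zeros would lie in some $Z_{q'}$.

The zeros of $\Psi-q\cdot x$ on $\Sigma$ form a compact subset of $\Sigma'$. So for large $n$, on each component of $\Sigma'$ the curve $H_n$ meets at most one of the two horizontal half-axes. Outside $\Sigma'$, its second coordinate has the sign of $\Psi$. The winding number of $H_n$ is therefore at most $m/2$, where $m$ is the number of components of $\Sigma'$ with $\Psi=1$ at one end and $\Psi=-1$ at the other. This number is even.

For dyadic $q$, Lemma \ref{degree} applied to $\Phi_\PP-\Phi_q$ shows that the winding number is at least $1$. Hence $m\ge2$, and $\Psi$ takes both values $\pm1$. Each of the $m$ arcs has $\|\cdot\|$-length at least $2$. By Go\l\k{a}b's theorem \cite[Section 4.3]{Tho}, the unit circle of a normed plane has length at most $8$, with equality only for a parallelogram. So $m=2$ in all other cases.
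\end{proof}

\section{Proof of Theorem \ref{main}}\label{pfmain}

We first make the spirals continuous along a grid of parameters. For a segment $\ell\subset K^\circ$, let $E_c(\ell)$ be the increasing limit of
\[
\sum_i\frac{|\theta_c^{q_{i+1}}-\theta_c^{q_i}|^2}{|q_{i+1}-q_i|}
\]
along nested partitions $(q_i)$ of $\ell$ with mesh tending to zero. By \eqref{coer}, the mean of this sum is bounded by a telescoping sum, which gives
\begin{equation}\label{energy}
\av{E(\ell)}\le2\max_\ell|A| .
\end{equation}
A \textbf{grid segment} is a horizontal or vertical segment in $K^\circ$ with dyadic endpoints, and we partition it by its dyadic points. A \textbf{grid loop} is the boundary of a square formed by grid segments.

\begin{lem}\label{grid}
Almost surely the following hold.
\begin{enumerate}[(a)]
\item On each grid segment $\ell$, the packings $\PP_q$ with dyadic $q$ extend to a continuous family of packings, and $\Phi_q^{[R]}\to L_q$ uniformly in $q\in\ell$.
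\item For every $p\in K^\circ$ and every finite set of corners, there are grid loops surrounding $p$ on which the angles at these corners have arbitrarily small oscillation.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $|\theta^q_c-\theta^{q'}_c|^2\le E_c(\ell)|q-q'|$, the angles extend continuously. Let $q_n\to q$ in $\ell$, and let $\Psi$ be a blow-down of the structures $\theta^{q_n}$. By Lemma \ref{dc}(a) and \eqref{erg},
\[
|\nabla\Psi-q'|\le\av{E(\ell)^{1/2}|b|}\,|q-q'|^{1/2}
\]
for all dyadic $q'\in\ell$. So $\Psi=q\cdot x$. In particular $\psi_{\theta^q}(e)=q\cdot e+o(|e|)$. By \eqref{cs} and Lemma \ref{pivot}, this excludes infinite tight paths. So $\theta^q$ belongs to a packing by Lemma \ref{tight}. Uniform convergence follows from \eqref{follow}.

(b) Fix a grid square $U\subset K^\circ$ and $R>0$. Let $\mathcal E_k=2^{-k}\sum_\ell\sum_{v_c\in B_R}E_c(\ell)$, where $\ell$ runs over the segments in which the lines of the grid of mesh $2^{-k}$ cross $U$. By \eqref{energy} and Fatou's lemma, almost surely $\liminf\mathcal E_k<\infty$.

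Let $p$ be interior to $U$, and let $r$ be small. Consider the grid loops of side $2j2^{-k}$, for $2\le j\le r2^k$, centered at a grid point nearest to $p$. Let $\omega_j$ be the largest oscillation of an angle in $B_R$ on the $j$th loop. The loops are disjoint, so the Cauchy--Schwarz inequality gives $\sum_j\omega_j^2/j\le8\mathcal E_k$. The harmonic series diverges, so $\min_j\omega_j\to0$ along a subsequence of $k$.
\end{proof}

\begin{lem}\label{trap}
Suppose $\Phi_\PP^{[R_n]}\to L_p$ for some $R_n\to\infty$ and $p\in K^\circ$. Let $\lambda$ be a grid loop not passing through $p$, and let $x\notin D_0$. Then the loop $q\mapsto\Phi_q(x)$, $q\in\lambda$, avoids $\Phi_\PP(x)$. It has nonzero winding number about this point if and only if $\lambda$ surrounds $p$.
\end{lem}

\begin{proof}
For $q\in\lambda$, the rescalings of $\Phi_\PP-\Phi_q$ by $R_n$ converge to $L_p-L_q$, which has positive determinant. So $\Phi_\PP-\Phi_q$ is simple, and by Lemma \ref{simple} it has no zero outside $D_0$. The winding number in question is therefore independent of $x\notin D_0$.

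Take $x=R_nx_0$ with $x_0\ne0$ and $n$ large. By Lemma \ref{grid}(a), the winding number equals that of $q\mapsto L_qx_0$ about $L_px_0$. The map $q\mapsto L_qx_0$ is continuous and injective on $K^\circ$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Suppose $\PP$ has winding vector $p\in K^\circ$. By \eqref{follow} and Lemma \ref{trap}, for every grid loop $\lambda$ surrounding $p$,
\begin{equation}\label{between}
\min_{q\in\lambda}\psi^q(x)\le\psi_\PP(x)\le\max_{q\in\lambda}\psi^q(x),\qquad x\notin D_0 .
\end{equation}
The value $\psi^q(x)$ is an affine function of finitely many angles. By Lemma \ref{grid}(b), $p$ therefore determines $\psi_\PP$ outside $D_0$. So for two packings with winding vector $p$, the difference of their maps is constant outside a bounded set. By Lemma \ref{degree} it takes no other value, and the packings are equal.

Next let $p_k\to p\in K^\circ$, suppose that the packings $\PP_{p_k}$ exist, and let $\theta$ be a subsequential limit of their angles. For each grid loop surrounding $p$, the bounds \eqref{between} hold for $\PP_{p_k}$ with $k$ large, and so they hold for $\psi_\theta$. Taking small loops and using Lemma \ref{grid}(a), we get $\psi_\theta(e)=p\cdot e+o(|e|)$. As before, Lemma \ref{tight} shows that $\theta$ belongs to a packing. With dyadic $p_k$ this proves existence for every $p$. With arbitrary $p_k$, and by uniqueness, it proves continuity.

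Formula \eqref{growth} follows from \eqref{follow}. Conversely, suppose a packing satisfies \eqref{growth}. The inradius is increasing and homogeneous in the three radii, so $w(f)$ lies between the values of $w$ at the vertices of $f$. Hence $w^{[R]}\to A(p)\cdot x$. By \eqref{iff}, every blow-down of $\psi$ is $p\cdot x$, and the packing is $\PP_p$.

(b) The blow-downs of $\psi_\PP$ form the limit set of the continuous curve $R\mapsto\psi_\PP^{[R]}$, so they form a compact connected set. By Proposition \ref{dich}, each of them either is $p\cdot x$ with $p\in K^\circ$ or takes both values $\pm1$ on $\Sigma$. By Lemma \ref{trap}, at most one $p$ occurs. If one does, $p\cdot x$ is an isolated blow-down and hence the only one, so $\PP$ is a spiral. Otherwise $\PP$ is extremal by (H2).

(c) Let $q\in K^\circ$ and $\PP\ne\PP_q$. If $\PP$ is a spiral, then $\Phi_\PP-\Phi_q$ is simple by \eqref{coer}. If $\PP$ is extremal and $\Sh$ is not a parallelogram, it is simple by Proposition \ref{dich}(ii) and Lemma \ref{degree}. Now apply Lemma \ref{simple}.
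\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first statement is Theorem \ref{main}(a) with $p=0$. If the ratios of adjacent radii are bounded, all angles are at least some $\varepsilon>0$. Then \eqref{cs} and Lemma \ref{pivot} give $\psi_\PP(e)\le(\pi-\varepsilon+o(1))\,d(o,e)$, so $\PP$ is not extremal.
\end{proof}

\section{Proof of Theorem \ref{quasi}}\label{pfquasi}

Assume the hypotheses of Theorem \ref{quasi}. Each vertex $\nu$ of the polygon $\Sigma$ corresponds to a side $K_\nu=\{p\in K:p\cdot\nu=1\}$ of $K$. We first show that spirals degenerate uniformly near this side.

\begin{lem}\label{frozen}
There are stationary sets of corners $\mathcal F_\nu$ of positive density, and a sequence $\varepsilon_k\to0$, such that almost surely the following hold.
\begin{enumerate}[(a)]
\item $\max\{\theta_c^q:q\in(1-\varepsilon_k)K_\nu\}\to0$ for each $c\in\mathcal F_\nu$.
\item Every blow-down $\Psi$ of angle structures that vanish on $\mathcal F_\nu$ satisfies $\Psi(y+t\nu)=\Psi(y)+t$ for all $y$ and $t$.
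\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{rough}, edges have bounded length. Let $e_y$ be the edge nearest to $y$. Since $\nu$ is a vertex of $\Sigma$, \eqref{rough} implies that a graph geodesic from $e_y$ to $e_{y+N\nu}$ stays within bounded distance of $[y,y+N\nu]$. As in Lemma \ref{pivot}, the pivot path $\gamma_{y,N}$ along its left side costs $N+O(1)$. Choose these paths equivariantly and put
\[
\chi^N_c=\frac1N\int_{\RR^2}\mathbf 1\{c\in\gamma_{y,N}\}\,dy .
\]
These stationary functions are uniformly bounded. At each edge, their inflow and outflow differ by $O(1/N)$. Let $\chi$ be a weak limit and $\mathcal F_\nu=\{\chi>0\}$. Then $\chi$ is a flow, so every corner of $\mathcal F_\nu$ lies on a bi-infinite pivot path in $\mathcal F_\nu$. By \eqref{cs} and \eqref{lln}, every stationary angle structure satisfies
\begin{equation}\label{flow}
\av{\chi\theta}=1-p(\theta)\cdot\nu .
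\end{equation}
Taking $\theta=\alpha$ shows that $\mathcal F_\nu$ has positive density.

Take $p$ in the relative interior of $K_\nu$. By \eqref{flow}, the paths in $\mathcal F_\nu$ are tight for $\theta^p$. So they tend to infinity, and their displacements $z$ in $B_R$ satisfy $p\cdot z\ge\|z\|-o(R)$. After rescaling, they converge to lines in the direction $\nu$, and every such line is a limit. This proves (b).

The function $\sigma$ is convex and lower semicontinuous on a polygon, so it is continuous there \cite[Theorem 10.2]{Roc}. Hence $|A|=o(1/\varepsilon)$ on $\ell=(1-\varepsilon)K_\nu$. By uniqueness, the continuous family of spirals agrees almost surely with $\theta^q$ for each fixed $q$. So $E_c(\ell)$ is the Dirichlet integral of $q\mapsto\theta_c^q$ on $\ell$. With $m_c=\int_\ell(\theta_c^q)^2$, we have
\[
\max_{q\in\ell}(\theta_c^q)^2\le Cm_c+2\big(m_cE_c(\ell)\big)^{1/2}.
\]
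By \eqref{flow}, $\av{\chi m}\le C\varepsilon$. By \eqref{energy}, $\av{\chi E(\ell)}=o(1/\varepsilon)$. So $\av{\chi\max_\ell(\theta^q)^2}\to0$, and (a) holds along a subsequence.
\end{proof}

\begin{lem}\label{one}
For $q\in K^\circ\setminus\{0\}$, almost every level set of $w^q$ is a single curve.
\end{lem}

\begin{proof}
The map $\Phi_q-\Phi_0$ has first coordinate $w^q$. It is simple and asymptotic to the invertible map $L_q$. So along each level curve, $\psi^q-\psi^0$ increases from $-\infty$ to $\infty$, and the rectangles met by the curve cover a whole vertical line. Two curves at the same level would give overlapping rectangles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quasi}]
Suppose that $\PP$ is extremal. Take a blow-down of $\psi_\PP$ along $R_n\to\infty$, and a point $x_0\in\Sigma$ at which it vanishes. Put $x_n=R_nx_0$.

Fix a large $n$. By the proof of Theorem \ref{main}(c) and Lemma \ref{simple}, the continuous map $q\mapsto\Phi_q(x_n)$ on $K^\circ$ is injective and omits $\Phi_\PP(x_n)$. So the image of $(1-\varepsilon_k)\partial K$ surrounds $\Phi_0(x_n)$ but not $\Phi_\PP(x_n)$. It therefore meets the segment joining these two points, at some parameter $q_k$. It follows that
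\begin{equation}\label{ends}
\sup_k|w^{q_k}(x_n)|<\infty,\qquad\sup_k|\psi^{q_k}(x_n)|=o(R_n).
\end{equation}
After passing to subsequences, $q_k\in(1-\varepsilon_k)K_\nu$ for one $\nu$ independent of $k$ and $n$, and $\theta^{q_k}\to\theta_{(n)}$ as $k\to\infty$. By Lemma \ref{frozen}(a), $\theta_{(n)}$ vanishes on $\mathcal F_\nu$. Let $\Psi$ be a blow-down of the $\theta_{(n)}$ along $R_n$. Then
\begin{equation}\label{ruled}
\Psi(0)=\Psi(x_0)=0,\qquad\Psi(y+t\nu)=\Psi(y)+t .
\end{equation}

Since $\mathcal F_\nu$ has positive density, we can choose paths $\beta_n$ from $0$ to $x_n$ as follows. The rescaled paths converge uniformly to the parametrized segment $[0,x_0]$. Each $\beta_n$ visits $v_c$ and $f_c$ for finitely many marked corners $c\in\mathcal F_\nu$, at times that become dense as $n\to\infty$.

Fix $n$ again. At a marked corner, $\Delta w^{q_k}(c)\to-\infty$. So along a subsequence $|w^{q_k}|\to\infty$ at one of the points $v_c,f_c$, which we call a marked point. By \eqref{slack0}, there are generic levels $t_k\to\infty$, smaller than $|w^{q_k}|$ at all marked points, such that the two curves $\{w^{q_k}=\pm t_k\}$ of Lemma \ref{one} have slack tending to zero in $\{\|x\|\le5R_n\}$.

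If $\beta_n$ meets the curve at level $\pm t_k$, let $a^\pm$ and $b^\pm$ be its first and last points on that curve. By \eqref{ends} and $w^{q_k}(0)=0$, each marked point lies on $\beta_n$ between $a^+$ and $b^+$ or between $a^-$ and $b^-$.

Consider the level arc with endpoints $a^\pm$ and $b^\pm$. Along it $\psi^{q_k}-\psi^0$ increases, by at most $R_n+o(R_n)$ in total. If the arc left $\{\|x\|\le4R_n\}$, then by \eqref{cs} the increase would be at least $3R_n-o(R_n)$. So the arc stays inside, its slack tends to zero, and
\[
|\psi^{q_k}(b^\pm)-\psi^{q_k}(a^\pm)|\ge\|b^\pm-a^\pm\|-o(R_n).
\]

Let $k\to\infty$ and then $n\to\infty$. We find that $[0,x_0]$ is covered by at most two closed segments, on each of which $t\mapsto\Psi(tx_0)$ is affine with derivative $1$ or $-1$. Since $\Psi(0)=\Psi(x_0)$, both signs occur. By \eqref{ruled} and the Lipschitz bound on $\Psi$, this gives $\|\nu+x_0\|=\|\nu-x_0\|=2$. So $\Sigma$ is the parallelogram with vertices $\pm\nu,\pm x_0$, a contradiction. Hence every packing is a spiral.

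Finally, each $\zeta\in\RR^2$ is a subgradient of $\sigma$ at a minimum point $p\in K$ of $\sigma(p)-\zeta\cdot p$. By Lemma \ref{var}, $\theta^p>0$. So $p\in K^\circ$ by \eqref{flow}, and $A$ is onto.
\end{proof}

\section{Proof of Theorem \ref{poisson}}\label{pfpoisson}

Let $\T$ be the Poisson--Delaunay triangulation and fix $p\in\partial K$. By uniform convexity,
\[
\tfrac18\av{|\theta^{tp}-\theta^p|^2}\le\tfrac12\sigma(tp)+\tfrac12\sigma(p)-\sigma\big(\tfrac{1+t}2p\big).
\]
The right side tends to zero as $t\uparrow1$, because $\sigma$ is convex and lower semicontinuous. By Lemma \ref{var} and \eqref{lln}, it remains to prove that $\theta^p>0$. The last assertion of the theorem then follows from Fubini's theorem over $p\in\partial K$.

Since $K$ is a disk, \eqref{cs}, \eqref{lln} and Lemma \ref{pivot} give the following fact. For an angle structure of slope $p$, an infinite tight path has forward asymptotic direction $p$, and backward asymptotic direction $-p$.

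We use the structures $\theta^{n,z}$ and their limit $\vartheta$ from the proof of Lemma \ref{slopes}. They take values in $\{0,\pi\}$. The slopes of the ergodic components of $(\T,\vartheta)$ lie in $K$ and have mean $p$, so they all equal $p$. Call an edge $e'$ of the annulus \textbf{terminal} if $\psi^{n,z}(e')=\beta(e')$. By \eqref{buse}, every other edge is $c^+$ for some corner $c$ of angle zero. For $\vartheta$, this holds at every edge.

After a corner $c$, a pivot path can continue through two corners, one in the face $f_c$ and one at the vertex $v_c$. If $c$ has angle zero, define its \textbf{successor} to be the first of these if that has angle zero, and the second otherwise. The successor has angle zero unless $c^-$ is terminal. A \textbf{chain} is a tight path in which each corner is followed by its successor.

\begin{lem}\label{nochain}
Almost surely, $\vartheta$ has no chain that is infinite in the backward direction.
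\end{lem}

\begin{proof}
Suppose otherwise, and pass to an ergodic component in which such chains exist. Let $\chi_c=1$ if $c$ ends such a chain, and $\chi_c=0$ otherwise. The successor map sends $\{\chi=1\}$ onto itself. By mass transport it is a bijection. So $\chi$ has equal inflow and outflow at each edge, which means that $\chi=\Delta g$ for a function $g$ on $V\cup F$.

For an edge $e=vv'$ put $k(e)=\min(g(v),g(v'))$. We claim that
\begin{equation}\label{k}
\pi\big(k(c^-)-k(c^+)\big)\le\vartheta_c .
\end{equation}
Write $c=(v,f)$ and $c^+=vv'$. Since $k(c^-)\le g(v)$, we may assume $g(v)>g(v')$. Then $g(v)=g(v')+1$, $\chi_{(v',f)}=1$ and $\chi_c=0$. So $c$ is not the successor of $(v',f)$, although it is the preferred candidate. Hence $\vartheta_c=\pi$, which proves \eqref{k}.

By \eqref{k}, the function $\psi_\vartheta+\pi k$ defines an angle structure. By \eqref{lln}, $g(x)=\zeta\cdot x+o(|x|)$ for some $\zeta$ with $p+\pi\zeta\in K$. Along a chain in $\{\chi=1\}$ the value $g(v_c)$ is constant, and the chain has direction $p$. So $\zeta\cdot p=0$. Since $K$ is a disk, $\zeta=0$. But then Lemma \ref{dc}(c) gives
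\[
0=\det(\zeta,p)=\av{\chi(\vartheta-\alpha)}=-\av{\chi\alpha}<0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poisson}]
Suppose that $\theta^p$ has a zero with positive probability, and hence almost surely. It is an almost sure limit of a sequence of the $\theta^{tp}$. By Lemma \ref{tight}, it has a bi-infinite tight path. Choose one measurably, with edges $(e_i)_{i\in\mathbb Z}$. By Lemma \ref{var} applied to $\mathbb{E}[\vartheta\mid\T]$, this path is also tight for $\vartheta$. So each finite portion of it is tight for $\theta^{n,z}$ with probability tending to one, along the subsequence that defines $\vartheta$.

We create a shortcut. The two ends of the path have opposite directions. For large $m$, the endpoints of the edges $e_i$ with $i\le-m$ and those with $i\ge m$ therefore form disjoint sets $V_-$ and $V_+$. We also take $m$ so large that the portion from $e_{-m}$ to $e_m$ costs more than $4\pi$. Choose $x\in V_-$ and $y\in V_+$ at minimal distance. The closed disk with diameter $[x,y]$ contains no other point of $V_-\cup V_+$. Delete all Poisson points in this disk except $x$ and $y$, and let $\T'$ be the new Delaunay triangulation.

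Both tails of the path survive in $\T'$, and $xy$ is an edge of $\T'$. Pivoting about $x$ and then about $y$ joins the tails at cost at most $4\pi$, which is a strict saving. Deleting a finite, measurably chosen set of points from a Poisson process gives a law that is absolutely continuous with respect to the original one \cite{HoS}. So the law of $\T'$ is absolutely continuous with respect to that of $\T$.

Fix $M$ such that, with probability at least $3/4$, all faces not common to $\T$ and $\T'$ lie in $B_M$. We work on this event. Given $L>M$, choose $N=N(\T)$ so large that
\begin{itemize}
\item the shortcut lies between $e_{-N}$ and $e_N$, and $e_{-N}\notin B_L$;
\item the portion from $e_0$ to $e_N$ costs more than $\delta(e_0,e)$ for every edge $e\in B_M$.
\end{itemize}
Let $\psi$ and $\psi'$ be the functions \eqref{buse} for $\T$ and $\T'$, with the same $n$ and $z$. Take $n$ large, and assume that the portion from $e_{-N}$ to $e_N$ is tight for $\psi$.

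By the choice of $N$, $\psi(e_N)>\psi(e)$ for all $e\in B_M$. An optimal path from $e_N$ in \eqref{buse} is tight, so $\psi$ increases along it. It therefore avoids $B_M$ and survives in $\T'$. Using the shortcut, we obtain $\psi'(e_{-N})>\psi(e_{-N})$. Consequently every optimal path from $e_{-N}$ in $\T'$ enters $B_M$.

In $\T'$, start with a corner of angle zero leaving $e_{-N}$, and follow successors. The function $\psi'$ is bounded above, while the cost of an infinite tight path is unbounded. So this chain reaches a terminal edge. It is then an optimal path, and hence enters $B_M$.

Let $\mathcal A_L$ be the event that some chain runs from outside $B_L$ into $B_M$. We have shown that for $\T'$ and its structure $\theta^{n,z}$, the event $\mathcal A_L$ has probability at least $1/2$ when $n$ is large. By absolute continuity, for $(\T,\theta^{n,z})$ it has probability at least some $\kappa>0$ that does not depend on $L$ or $n$. Given $\T$, the event depends on finitely many angles, so the same bound holds for $(\T,\vartheta)$.

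Let $L\to\infty$. By K\H{o}nig's lemma, with positive probability $\vartheta$ has a chain that is infinite in the backward direction. This contradicts Lemma \ref{nochain}. Hence $\theta^p>0$, and the proof is complete.
\end{proof}

\end{document}
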